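\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Regular rigidly rotating dust bodies\\ generated by a harmonic function in five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain stationary dust solutions of the five-dimensional Einstein equations that depend on a harmonic function and on a free function fixing the rotation law. With one pole in the harmonic function they describe isolated bodies of finite mass in asymptotically flat spacetimes. These are geodesically complete, globally hyperbolic and free of singularities and surface layers. For rigid rotation the metric is rational. The exterior is exactly the extremal Myers--Perry metric, and the surface can be placed at any radius outside the horizon. Conversely, every regular asymptotically flat stationary dust ball with $U(2)$ symmetry belongs to this family. With $N$ poles we get $N$ bodies in equilibrium in an asymptotically locally flat spacetime.
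\end{abstract}

\section*{Introduction}
Exact solutions describing a rotating body together with its asymptotically flat exterior are very rare. Dust is the natural first choice of source, because in four dimensions its stationary axisymmetric field equations reduce to quadratures, both for rigid \cite{vS} and for differential \cite{W} rotation. The global behaviour of these solutions is the difficulty. Bonnor's asymptotically flat cloud \cite{B} has a singular point surrounded by infinite mass. Viaggiu \cite{V} wrote the rigidly rotating solutions in terms of harmonic functions and obtained an asymptotically flat metric with two singular points, again of infinite mass. In the van Stockum class, asymptotic flatness forces singularities \cite{C,BJK,Gu}. Marvan \cite{Ma} matched every member of the class to a Papapetrou vacuum, but the asymptotically flat Papapetrou fields have zero mass. The Neugebauer--Meinel disc \cite{NM} has positive mass, but it is infinitely thin.

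In this paper we remove both the singularities and the divergence of the mass, and we supply the vacuum exterior. This is done in five spacetime dimensions. The change of dimension is essential: as the appendix recalls, the four-dimensional construction of \cite{V} cannot give point singularities of finite mass. In four space dimensions a rotation may fix a single point instead of an axis, so centrifugal force can support the dust in every direction. Besides constructing the solutions for arbitrary rotation law, we prove that they exhaust their symmetry class. We know of no earlier exact, regular, asymptotically flat rotating dust body without surface layers in four or more dimensions.

Several ingredients are taken from earlier work. We use Maison's reduction to three dimensions \cite{Mai} and the idea of Neugebauer and Kramer \cite{NK} of letting all potentials depend on one harmonic function. Our vacuum regions are not new. They belong to Cl\'ement's class \cite{Cl}, which contains the extremal Myers--Perry metric \cite{MP} and its multi-centred versions \cite{MIKT,TW,TSS}. Metrics built from a four-dimensional Riemannian space and a harmonic two-form, like our rigid interior, occur in supergravity \cite{GGHPR} and for charged dust \cite{GKS}. The closest sources for the Myers--Perry field known to us are the thin shells of \cite{DRS}.

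Section 1 contains the field equations and the local solution. In section 2 we construct the global solutions and in section 3 we prove uniqueness. Section 4 contains some final remarks. The appendix deals with four dimensions.

\section{Basic equations}
Consider the line element
\begin{equation}
g=G_{AB}\,\omega^A\omega^B+V\gamma,\qquad
\omega^t=dt,\quad \omega^\chi=\sigma=d\chi+\mathcal A,\quad
V=-\frac1{\det G}>0. \label{metric}
\end{equation}
Here $\gamma$ is a Riemannian 3-metric, $\chi$ has period $4\pi$, and $d\mathcal A=*_\gamma d\tau$, so that $\tau$ is harmonic for $\gamma$. The $2\times2$ matrix $G$ depends only on $\tau$. A dot denotes $d/d\tau$, $|\nabla\tau|$ is measured with $\gamma$, and $n=\partial_\chi$.

Let $k,l$ label directions orthogonal to $\partial_t$ and $\partial_\chi$. The Kaluza--Klein formulae \cite{Mai} for the Ricci tensor give
\begin{align}
R^A{}_B&=\frac{|\nabla\tau|^2}{2V}
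\left[\frac{n^An_B}{V}-\frac{d}{d\tau}(G^{-1}\dot G)^A{}_B\right],\label{R1}\\
R_{kl}+VR^A{}_A\,\gamma_{kl}&={\rm Ric}(\gamma)_{kl}
-\left[\frac14{\rm tr}(G^{-1}\dot G)^2+\frac{\dot V^2}{4V^2}
-\frac{n^An_A}{2V}\right]\tau_{,k}\tau_{,l}.\label{R2}
\end{align}
The components $R_{Ak}$ are proportional to the curl of $V^{-1}n_A\nabla\tau$ and vanish identically.

With Newton's constant equal to one, the equations for dust of density $E$ are
\[
R_{\mu\nu}=8\pi E\left(u_\mu u_\nu+\tfrac13g_{\mu\nu}\right).
\]
We take $u=u^t\partial_t+u^\chi\partial_\chi$, with components depending on $\tau$. The left side of (\ref{R2}) then vanishes, and (\ref{R1}) becomes
\begin{equation}
\frac{d}{d\tau}(G^{-1}\dot G)=\frac{n\otimes n^\flat}{V}
-\kappa\left(u\otimes u^\flat+\tfrac13 I\right),\qquad
E=\frac{\kappa|\nabla\tau|^2}{16\pi V}. \label{main}
\end{equation}

We now pass to the co-moving coframe $\alpha=-u^\flat$, $\beta=u^t\sigma-u^\chi dt$. It satisfies
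\[
\alpha\wedge\beta=dt\wedge\sigma,\qquad G=-\alpha^2+\beta^2/V .
\]
Put $q=u^t$ and $j=u_\chi$, so that $j$ is the specific angular momentum. The flow is geodesic if and only if $\dot G(u,u)=0$, that is $\dot\alpha(u)=0$. Since $\alpha\wedge\beta$ is constant, this means that
\begin{equation}
\dot\alpha=-X\beta,\qquad \dot\beta=-Y\alpha \label{frame}
\end{equation}
for some functions $X(\tau)$, $Y(\tau)$. The dot acts here on the coefficients of $dt$ and $\sigma$. Evaluating on $n$ gives
\begin{equation}
\dot\jmath=Xq,\qquad \dot q=Yj. \label{jq}
\end{equation}
With $m=Y-VX$ we have
\begin{equation}
\dot G=-\frac{2m}{V}\,\alpha\beta-\frac{\dot V}{V^2}\,\beta^2. \label{Gdot}
\end{equation}
In the frame dual to $(\alpha,\beta)$, the matrices of $G^{-1}\dot G$ and of (\ref{frame}) are
\[
P=\begin{pmatrix}0&m/V\\-m&-\dot V/V\end{pmatrix},\qquad
Q=-\begin{pmatrix}0&X\\Y&0\end{pmatrix}.
\]
The left side of (\ref{main}) is $\dot P+PQ-QP$. Since $n=(-j,q)$ and $n^\flat=(j,q/V)$, that equation reads
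\[
\dot P+\begin{pmatrix}-m(X+Y/V)&-X\dot V/V\\ Y\dot V/V&m(X+Y/V)\end{pmatrix}
=\begin{pmatrix}-j^2/V+2\kappa/3&-jq/V^2\\ jq/V&q^2/V^2-\kappa/3\end{pmatrix}.
\]
The two off-diagonal entries give the same condition. The full set of Einstein equations is therefore
\begin{align}
\kappa&=-3mX-\frac{3(m^2-j^2)}{2V},\label{e1}\\
V\dot m&=Y\dot V-jq,\label{e2}\\
\ddot V&=\frac{\dot V^2-q^2}{V}+mY-\frac{m^2-j^2}{2},\label{e3}\\
{\rm Ric}(\gamma)&=\frac{\dot V^2-q^2-V(m^2-j^2)}{2V^2}\,d\tau^2.\label{e4}
\end{align}

The key observation is that these are solved by the first-order conditions
\begin{equation}
\gamma=d{\bf x}^2\ \text{ (flat)},\qquad m=j,\qquad \dot V=q. \label{first}
\end{equation}
Indeed, (\ref{e4}) holds trivially, (\ref{e2}) and (\ref{e3}) reduce to (\ref{jq}), and (\ref{e1}) gives $\kappa=-3jX$.

For $q>0$ we can use $V$ as independent variable, with a prime for $d/dV$. Then $X=j'$ and $Y=(Vj)'$. Write $u=q(\partial_t+\Omega\partial_\chi)$ and $\varpi=\sigma-\Omega\,dt$, so that $\alpha=dt/q-j\varpi$ and $\beta=q\varpi$. Equations (\ref{frame}) are then equivalent to (\ref{jq}) together with $\dot\Omega=Y/q^2$.

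Thus \emph{every function $j(V)$ and every harmonic function $\tau({\bf x})$ give a dust solution}:
\begin{align}
g&=-\left(\frac{dt}{q}-j\varpi\right)^2+\frac{q^2}{V}\,\varpi^2+V\,d{\bf x}^2,
\qquad E=-\frac{3jj'}{16\pi V}\,|\nabla\tau|^2,\label{sol}\\
(q^2)'&=2j(Vj)',\qquad \Omega'=\frac{(Vj)'}{q^3},\qquad \tau'=\frac1q.\label{quad}
\end{align}
The last equation determines $V$ as a function of $\tau$. The density is non-negative when $j^2$ is non-increasing. The solution is a vacuum where $j$ is constant. It rotates rigidly where $Vj$ is constant, and there $u$ is a Killing vector.

\section{Generating regular asymptotically flat solutions}
We call $j:[0,\infty)\to[0,\infty)$ \emph{admissible} if
\begin{itemize}
\item it is continuous and non-increasing;
\item it equals a constant $a>0$ on an interval $[0,V_0]$, $V_0>0$, and is smooth on $[V_0,\infty)$;
\item $Vj$ is a smooth function of $1/V$ up to $1/V=0$.
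\end{itemize}
We integrate (\ref{quad}) with $q=1$ and $\Omega=\tau=0$ at $V=0$, and we put $\tau_0=\tau(V_0)$. The function $H=q^2-Vj^2$ satisfies $H'=j^2$, so
\[
H=1+\int_0^Vj^2\,dV .
\]
Hence $H$ and $q$ are bounded and not smaller than $1$. It follows that $V\mapsto\tau$ is a bijection of $(0,\infty)$, with $1\le V/\tau\le\sup q$. Completing the square in (\ref{sol}) gives
\begin{equation}
g=-\frac{dt^2}{H}+\frac HV(\sigma-w\,dt)^2+V\,d{\bf x}^2,\qquad
w=\Omega-\frac{Vj}{qH}. \label{adm}
\end{equation}

As harmonic function we choose
\begin{equation}
\tau=\sum_{i=1}^N\frac1{|{\bf x}-{\bf x}_i|}, \label{tau}
\end{equation}
with arbitrary distinct ${\bf x}_i\in\mathbb R^3$. We need the following standard facts \cite{GH} about the Gibbons--Hawking metric $h=\tau^{-1}\sigma^2+\tau\,d{\bf x}^2$. After one point is added over each ${\bf x}_i$, it is a smooth complete metric on a manifold $\mathcal N$, and $\partial_\chi$ is a smooth vector field vanishing at the added points. Near such a point there are coordinates $y\in\mathbb R^4$ in which ${\bf x}-{\bf x}_i$ is the quadratic Hopf map and $|{\bf x}-{\bf x}_i|=|y|^2/4$. At infinity $(\mathcal N,h)$ approaches $\mathbb R^4/\mathbb Z_N$, and for $N=1$ it is Euclidean $\mathbb R^4$.

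\begin{theorem}
For admissible $j$, formulae (\ref{sol}), (\ref{quad}) and (\ref{tau}) define a dust solution on the whole of $\mathbb R\times\mathcal N$ with the following properties.
\begin{enumerate}
\item[(i)] The metric is $C^{1,1}$, and it is smooth off the surface $\tau=\tau_0$. It is smooth everywhere if $j$ is smooth. The density is bounded and non-negative, and it vanishes for $\tau<\tau_0$.
\item[(ii)] The spacetime is geodesically complete and globally hyperbolic.
\item[(iii)] The total rest mass is $M_0=\frac{3\pi}{2}Na^2$.
\item[(iv)] At infinity $g$ approaches $-dt^2+h$. For $N=1$ the exterior is the extremal Myers--Perry metric with mass $M=\frac{3\pi}2a^2$ and angular momenta $J_1=J_2=\pi a^3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The functions $j,q,\Omega$ are locally Lipschitz. By (\ref{Gdot}) and (\ref{first}), so are $\dot G$ and $\dot V$. Therefore $g$ is $C^{1,1}$ across $\tau=\tau_0$ and there is no surface layer. It remains to examine the centres.

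Put $v=1/V$ and $\varphi(v)=Vj$. By (\ref{quad}),
\[
d(q^2)=2v\varphi\,d\varphi,\qquad d\Omega=q^{-3}d\varphi .
\]
So $q$, $\Omega$, $H=q^2-v\varphi^2$ and $w$ are smooth at $v=0$, and $q=q_c+O(v^2)$ with $q_c\geq1$. Because there is no term linear in $v$, integrating $d\tau=-dv/(qv^2)$ produces no logarithm, and $\tau-V/q_c$ is smooth in $v$. Consequently $v$, $V/\tau$, $j\tau$ and $q\tau-V$ are smooth functions of $1/\tau$ up to $1/\tau=0$.

The function $1/\tau=h(n,n)$ and the one-form $\lambda=\sigma/\tau=h(n,\cdot)$ are smooth on $\mathcal N$ and vanish at the centres. The metric of the slices $t=$ const is
\[
\bar g=\frac HV\sigma^2+V\,d{\bf x}^2
=\frac V\tau\,h+\left[(q\tau-V)\left(\frac{q\tau}{V}+1\right)-j^2\tau^2\right]\lambda^2 .
\]
It is therefore smooth near a centre, and it equals $q_ch$ at the centre. The lapse $H^{-1/2}$, the shift $-w\,\partial_\chi$ and the velocity $u$ are smooth there as well.

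For the density we have
\[
16\pi E=3\varphi\,\frac{d(v\varphi)}{dv}\left(\frac\tau V\right)^4\frac{|\nabla\tau|^2}{\tau^4}.
\]
Near ${\bf x}_i$ write $\tau=1/R+f({\bf x})$, with $R=|{\bf x}-{\bf x}_i|$ and $f$ smooth. Then
\[
\frac{|\nabla\tau|^2}{\tau^4}
=\frac{1-2R\,({\bf x}-{\bf x}_i)\cdot\nabla f+R^4|\nabla f|^2}{(1+Rf)^4},
\]
which is smooth in $y$. The field equations hold at the centres by continuity.

(ii) The bounds on $H$ and $V/\tau$ show that $\bar g$ is uniformly equivalent to $h$, so it is complete. The function $w$ is bounded and is $O(V)$ as $V\to0$. Hence the norm $|w|\sqrt{H/V}$ of the shift is bounded. By (\ref{adm}), $t$ is a time function and causal curves have bounded $\bar g$-speed with respect to $t$. The slices $t=$ const are therefore Cauchy surfaces.

Along a geodesic with tangent $K$, the quantities $e=-g(K,\partial_t)$, $\ell=g(K,\partial_\chi)$ and $g(K,K)$ are constant. So $K^t=H(e-w\ell)$ is bounded, and (\ref{adm}) then bounds the spatial part of $K$. Thus $K$ is bounded in the complete Riemannian metric $dt^2+h$, and the geodesic exists for all values of its affine parameter.

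(iii) We have $\sqrt{-g}=V$, and the flux of $\nabla\tau$ through a regular level surface has magnitude $4\pi N$. By the coarea formula and $q\,d\tau=dV$,
\[
M_0=\int Eu^t\sqrt{-g}\;d^3x\,d\chi
=-3\pi N\int_0^\infty jj'\,dV=\frac{3\pi}{2}Na^2 .
\]

(iv) For $\tau\le\tau_0$ the solution of (\ref{quad}) is
\begin{equation}
j=a,\qquad q=1+a^2\tau,\qquad V=\tau+\tfrac12a^2\tau^2,\qquad
\Omega=\frac{a\tau}{1+a^2\tau}. \label{ext}
\end{equation}
Thus $H=1+O(\tau)$, $V/\tau=1+O(\tau)$ and $w=O(\tau^2)$, which gives the asymptotic behaviour.

For $N=1$ put $\tau=1/R$, $\sigma=d\chi+\cos\theta\,d\phi$, $d\Sigma^2=d\theta^2+\sin^2\theta\,d\phi^2$ and $r^2=4R+2a^2$. Then
\[
V=\frac{r^2}{4R^2},\qquad \alpha=dt-a\sigma,\qquad
R\beta=\frac{r^2}{4}\sigma-a\left(dt-\frac a2\sigma\right).
\]
Substituting in $g=-\alpha^2+\beta^2/V+V(dR^2+R^2d\Sigma^2)$, we find
\begin{equation}
g=-dt^2+\frac{4a^2}{r^2}\left(dt-\frac a2\sigma\right)^2
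+\frac{r^4\,dr^2}{(r^2-2a^2)^2}+\frac{r^2}{4}\left(\sigma^2+d\Sigma^2\right). \label{MP}
\end{equation}
This is the Myers--Perry metric \cite{MP} with both rotation parameters equal to $a$ and with the extremal mass parameter $\mu=4a^2$. Its charges are $M=3\pi\mu/8$ and $J_1=J_2=2Ma/3$.
\end{proof}

\paragraph{Rigid rotation.}
The choice $j=aV_0/V$ for $V\ge V_0$ is admissible, and the quadratures are immediate. For $N=1$ and any $a,R_0>0$, the metric is (\ref{MP}) for $R\ge R_0$. For $R\le R_0$ it is
\begin{equation}
\boxed{\begin{aligned}
g&=-\left(\frac{dt}{q_0}-\frac{aV_0}{V}\,\varpi\right)^2
+\frac{q_0^2}{V}\,\varpi^2+V\left(dR^2+R^2d\Sigma^2\right),\\
\varpi&=\sigma-\Omega_0\,dt,\qquad
V=\frac{q_0}{R}-\frac{a^2}{2R_0^2},\qquad
E=\frac{3a^2V_0^2}{16\pi(RV)^4},
\end{aligned}} \label{rigid}
\end{equation}
where
\[
q_0=1+\frac{a^2}{R_0},\qquad
\Omega_0=\frac{a}{R_0+a^2},\qquad
V_0=\frac1{R_0}+\frac{a^2}{2R_0^2}.
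\]
The space of world lines of the dust is a ball in a self-dual Taub--NUT space.

As a check on the matching, the Komar mass computed from the interior is
\[
\int\left(\frac1{q_0}+\frac32\,j\,\Omega_0\right)dM_0
=\frac{3\pi a^2}{2}\left(\frac1{q_0}+a\Omega_0\right)=\frac{3\pi a^2}{2},
\]
where $dM_0=3\pi j\,dj$ and $0\le j\le a$. This agrees with the mass of (\ref{MP}).

The surface radius $r_0=(4R_0+2a^2)^{1/2}$ takes every value above the horizon radius $\sqrt2\,a$. The redshift from the centre to infinity is $a^2/R_0$. As $R_0\to0$ at fixed $a$, this redshift diverges, $\Omega_0$ tends to the horizon angular velocity $1/a$, and the vacuum region exhausts the exterior of the extremal black hole.

For $N>1$, the rigid solution is (\ref{sol}) with $q=q_0$, $\Omega=\Omega_0$ and $V=q_0\tau-\frac12a^2\tau_0^2$ in the region $\tau\ge\tau_0=1/R_0$, and with (\ref{ext}) outside it. This region lies in the union of the balls $|{\bf x}-{\bf x}_i|\le NR_0$. If the distances between the centres exceed $2NR_0$, we therefore have $N$ separate bodies in equilibrium, without struts.

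\section{Uniqueness}
We now show that (\ref{first}) is forced by regularity at the centre. Consider a stationary $U(2)$-invariant metric on $\mathbb R\times\mathbb R^4$,
\begin{equation}
g=G_{AB}(s)\,\omega^A\omega^B+ds^2+c(s)^2d\Sigma^2,\qquad
\sigma=d\chi+\cos\theta\,d\phi, \label{U2}
\end{equation}
where $s$ is the distance from the centre, $\det G<0$ and $G_{\chi\chi}>0$ for $s>0$. Mixed terms in $ds\,dt$ and $ds\,\sigma$ have been absorbed into $t$ and $\chi$. We assume the following.
\begin{enumerate}
\item[(a)] The metric is $C^1$. It is smooth for $s\le s_0$, centre included, and for $s\ge s_0$.
\item[(b)] The ball $s\le s_0$ contains dust with a smooth invariant velocity $u=u^t\partial_t+u^\chi\partial_\chi$, $u^t>0$. The density is non-negative, and positive on a dense subset of the ball. The region $s>s_0$ is a vacuum.
\item[(c)] The metric is asymptotically flat in the weak sense that, as $s\to\infty$,
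\[
c\to\infty,\qquad \frac{G_{\chi\chi}}{c^2}\to1,\qquad
\frac{G_{t\chi}}{G_{\chi\chi}}\to0,\qquad
\frac{-\det G}{G_{\chi\chi}}\to1 .
\]
\end{enumerate}

\begin{theorem}
Under assumptions (a)--(c), and up to reversing the sense of rotation, $g$ is a solution of Theorem 1 with $N=1$. In particular, its exterior is the extremal Myers--Perry metric and its mass equals its rest mass. If the rotation is rigid, the interior is (\ref{rigid}).
\end{theorem}

\begin{proof}
Smoothness at the centre means that $G_{AB}$, $c^2$, $u^t$ and $u^\chi$ are smooth functions of $s^2$, with
\[
G_{tt}=-q_c^{-2}+O(s^2),\quad G_{t\chi}=O(s^2),\quad
G_{\chi\chi}=\tfrac14s^2+O(s^4),\quad c^2=\tfrac14s^2+O(s^4),
\]
where $q_c=u^t(0)$. Define $V=-1/\det G$, $R=\int_0^sV^{-1/2}ds$ and $\varrho^2=c^2/V$. Then (\ref{U2}) has the form (\ref{metric}), with
\[
\gamma=dR^2+\varrho^2d\Sigma^2,\qquad d\tau=-dR/\varrho^2 .
\]
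Near the centre $R=s^2/(4q_c)+O(s^4)$ is a smooth function of $s^2$. So $RV$ and the coefficients of $\alpha$ and $\beta$ are smooth in $R$, with $RV\to q_c$ and $\varrho/R\to1$.

\emph{The metric $\gamma$ is flat.} The left side of (\ref{R2}) vanishes both in the dust and in the vacuum. The angular components of that equation give $d^2(\varrho^2)/dR^2=2$. Since $\varrho$ is $C^1$ and $\varrho/R\to1$ at the centre, $\varrho=R$ everywhere. We may therefore take $\tau=1/R$.

\emph{The first-order conditions hold in the ball.} By the Bianchi identity the flow is geodesic where $E>0$, and by continuity it is geodesic in the whole ball. So (\ref{frame})--(\ref{e4}) hold there. Put $\delta=m-j$ and $\epsilon=\dot V-q$. Equation (\ref{e4}) becomes
\begin{equation}
(\dot V+q)\,\epsilon=V(m+j)\,\delta. \label{con}
\end{equation}
With its help, (\ref{jq}), (\ref{e2}) and (\ref{e3}) give the linear homogeneous system
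\begin{equation}
V\dot\delta=q\,\delta+Y\epsilon,\qquad
\dot\epsilon=\left(Y+\frac{m+j}{2}\right)\delta. \label{lin}
\end{equation}
Because $d/d\tau=-R^2\,d/dR$, near the centre we have $X,Y=O(R^2)$ and $\dot V\to q_c$. Also $q\to q_c$, $j=O(R)$ and $m=Y-VX=O(R)$. Hence $\delta\to0$ as $\tau\to\infty$, and (\ref{con}) gives $|\epsilon|\le C|\delta|$ for large $\tau$. It follows that
\[
V\delta\dot\delta\ge\left(q-C|Y|\right)\delta^2\ge0
\]
for large $\tau$. A non-negative, non-decreasing function that tends to zero is identically zero. So $\delta$, and with it $\epsilon$, vanishes near the centre. By (\ref{lin}), both vanish throughout the ball.

Now $\kappa=-3j\dot\jmath/q$ is non-negative, and positive on a dense set. Therefore $j^2$ increases strictly outwards from the value $0$ at the centre. Applying $(\chi,\phi)\to(-\chi,-\phi)$ if necessary, we have $j>0$ away from the centre. Let $a$ be the value of $j$ at the surface.

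\emph{The exterior.} Continue $\alpha$, $\beta$ and $V$ beyond the surface by solving (\ref{frame}) with $X=0$ and $Y=a$, together with $\dot V=q$. Then $m=j=a$, so by section 1 we obtain a solution of (\ref{main}) with $\kappa=0$. By (\ref{Gdot}) and (a), it has the same $G$ and $\dot G$ at the surface as the given exterior. Equation (\ref{main}) with $\kappa=0$ is a regular ordinary differential equation for $G$, so the two solutions coincide. Moreover $q$ stays positive, because $q^2-Vj^2=VG_{\chi\chi}>0$. Thus (\ref{sol}) and (\ref{quad}) hold everywhere.

It remains to fix the integration constants. By (c), $V\to0$ and $(VR)^2=Vc^2\to1$ as $s\to\infty$. So $\tau\to0$ and $V/\tau\to1$. Since $V$ is a quadratic polynomial in $\tau$ in the exterior, $q=\dot V\to1$. Next, $G_{t\chi}/G_{\chi\chi}=-w$ by (\ref{adm}), so (c) gives $\Omega\to0$. These are the constants chosen in section 2.

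Finally, $Vj=(RV)(j/R)$ and $1/V$ are smooth in $R$ at the centre, and $1/V$ has non-zero derivative there. Hence $j$ is admissible. By (\ref{quad}), $\Omega$ is constant in the ball exactly when $Vj$ is, and this gives (\ref{rigid}).
\end{proof}

\section{Conclusions and final remarks}
As in \cite{V}, our solutions are generated by a harmonic function with poles. Here the poles are regular centres of the bodies, the mass is finite and positive, there are no closed timelike curves, and the dust is surrounded by vacuum.

Theorem 2 shows that a regular $U(2)$-invariant dust ball cannot spin at an arbitrary rate. Whatever its density profile and compactness, it satisfies
\[
M=M_0,\qquad M^3=\frac{27\pi}{32}(J_1+J_2)^2 .
\]
This does not follow from the symmetry of the exterior, which all Myers--Perry metrics with equal spins share. It resembles the behaviour of static charged dust spheres with an extremal Reissner--Nordstr\"om exterior \cite{BW}, although our dust is neutral. The limit $R_0\to0$ of (\ref{rigid}) is an elementary counterpart of the extreme Kerr limit of the Neugebauer--Meinel disc.

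The results have some limitations. For $N>1$ the spacetime is only locally asymptotically flat. Theorem 2 assumes that the dust fills a ball, so it does not cover detached shells. We have not studied stability. Four-dimensional dust bodies with a vacuum exterior \cite{Gu,Pf} are a separate question, which is not treated here.

\section*{Appendix}
We recall why the mass diverges in four dimensions. The argument is standard potential theory; compare \cite{C,BJK,Gu}. In this appendix we use the notation and units of \cite{V}:
\[
ds^2=e^v(d\rho^2+dz^2)+F^2d\phi^2-(dt-m\,d\phi)^2,\qquad
E=e^{-v}F^{-2}|\nabla m|^2,
\]
where $F$ is harmonic in $(\rho,z)$ and $\nabla\cdot(F^{-1}\nabla m)=0$ in that plane.

Let $Z$ be the harmonic conjugate of $F$. Wherever $\nabla F\neq0$, the metric takes the van Stockum form in the coordinates $(F,Z)$. The equations
\[
\psi_{,F}=-m_{,Z}/F,\qquad \psi_{,Z}=m_{,F}/F
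\]
define a function $\psi$ that is harmonic in the Euclidean space with cylindrical coordinates $(F,Z,\phi)$. The mass element is
\[
EFe^v\,d\rho\,dz\,d\phi=|\nabla\psi|^2\,F\,dF\,dZ\,d\phi ,
\]
so the mass is the Dirichlet integral of $\psi$, counted with the multiplicity of the map $(\rho,z)\mapsto(F,Z)$.

A harmonic function on a punctured ball with finite Dirichlet integral extends across the puncture. A harmonic function on $\mathbb R^3$ with finite Dirichlet integral is constant. Consequently, every non-removable isolated singular point on the axis is surrounded by infinite mass, and a solution on all of $\mathbb R^3$ with finite mass is a vacuum.

The solution of \cite{V} corresponds to $Z+iF=\zeta-bc/\zeta$ with $\zeta=z+i\rho$. For $bc>0$ it is a double cover of Bonnor's solution, branched at $\zeta=i\sqrt{bc}$. Its two singular points $\zeta=\pm\sqrt{bc}$ are the preimages of Bonnor's singular point.

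\end{document}
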